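\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\Ctem}{\mathcal{C}_{tem}}
\newcommand{\Crap}{\mathcal{C}_{rap}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{A Short Proof of Weak Existence and Uniqueness\\
for Super-Brownian Motion with Irregular Drift}
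\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Mytnik and Weinberger proved that the one-dimensional SPDE
\[
\partial_t X_t=\tfrac12\Delta X_t+h(X_t)+\sqrt{X_t}\,\dot W
\]
is weakly well-posed if $h(0)\ge 0$ and $h$ is the sum of a step function at zero and
the Laplace transform of a finite signed measure. Their argument rests on a signed
dual process with jumps of infinite size. We give a short proof that uses no dual
process. The Laplace functional of a solution satisfies a closed linear equation, and
uniqueness follows from a contraction estimate in a weighted supremum norm. The same
equation identifies the discontinuous drift in the limit of continuous approximations,
which gives existence. An explicit Gaussian supersolution replaces the theory of
initial traces, and no moment assumption on the initial law is needed.
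\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this article is the stochastic heat equation
\begin{equation}\label{eq:SPDE}
\partial_t X_t(x)=\tfrac12\Delta X_t(x)+h(X_t(x))+\sqrt{X_t(x)}\,\dot W(t,x),
\qquad t\ge0,\ x\in\R,
\end{equation}
driven by space-time white noise $\dot W$, with a drift of the form
\begin{equation}\label{eq:h}
h(z)=h_1(z)+b_0\one_{z=0}+b_1\one_{z>0},\qquad
h_1(z)=\int_0^\infty \ee^{-\lambda z}\,(\nu^2-\nu^1)(d\lambda),\qquad z\ge0 .
\end{equation}
Here $\nu^1,\nu^2$ are finite measures on $(0,\infty)$, $b_1\in\R$ and
$b_0\ge\la\nu^1-\nu^2,1\ra$. The last condition says that $h(0)\ge0$. The state space is
$\Ctem^+$, the set of non-negative continuous functions that grow more slowly than every
exponential (see Section~\ref{sec:notation}). We prove the following result.

\begin{thm}\label{thm:main}
Let $h$ be as in \eqref{eq:h} and let $\eta$ be any probability measure on $\Ctem^+$.
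Then \eqref{eq:SPDE} has a weak solution with $X_0\sim\eta$ in the sense of
Definition~\ref{def:sol}, and any two such solutions have the same law on
$\mcC(\R_+,\Ctem^+)$.
\end{thm}

This is the main theorem of Mytnik and Weinberger \cite[Theorem 1.1]{MW25}. They assume
in addition that $\sup_x\E[X_0(x)]<\infty$ and that $X_0$ has tempered moments of some
order $p>2$. Our contribution is the proof, which happens not to need these assumptions.

\subsection{Admissible drift terms}

The class \eqref{eq:h} contains $\one_{z>0}$, $\one_{z=0}$ and drifts that behave like
$z^\alpha$ near zero, for any $\alpha\in(0,1)$. For the first two, the corresponding
scalar SDE is ill-posed \cite[Section 4]{MW25}. With the convention
$\ee^{-\infty\cdot z}=\one_{z=0}$, every admissible drift is a single Laplace transform:
\begin{equation}\label{eq:rho}
h(z)=\int_{[0,\infty]}\ee^{-\lambda z}\rho(d\lambda),\qquad
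\rho=\nu^2-\nu^1+b_1\delta_0+(b_0-b_1)\delta_\infty .
\end{equation}
The sign of $\rho$ will play no role. We only use that its total variation, and hence
$|h|$, is bounded by
\[
H=1+\la\nu^1+\nu^2,1\ra+|b_1|+|b_0-b_1| .
\]

\subsection{SPDEs with irregular coefficients}

For $h=0$, equation \eqref{eq:SPDE} describes the density of super-Brownian motion
\cite{KS88,Perkins02}. Weak existence for continuous drifts is due to Shiga
\cite{Shiga94}. For the Wright--Fisher noise coefficient $\sqrt{z(1-z)}$, weak uniqueness
was obtained for increasingly general drifts by moment duality in
\cite{Shiga88,AT00,BMS24}, and by a Girsanov transformation in \cite{MMR21}. Barnes,
Mytnik and Sun \cite{BMS24} were able to include a discontinuity at the boundary, and
Koskela and Tough \cite{KT26} recently reached measurable drifts by means of a dual
particle system with a voting rule. For \eqref{eq:SPDE} with $h=b_1\one_{z>0}$, $b_1>0$,
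a second construction of the solution, as a series of superprocesses with immigration, is
given in \cite{MW26}; that paper takes uniqueness from \cite{MW25}. We know of no proof
of the full result other than the one in \cite{MW25}.

\subsection{Super-Brownian motion and duality}

The dual process of \cite{MW25} follows the log-Laplace equation, receives point masses
of possibly infinite size at random times, and carries a random sign and an exponential
weight. It is constructed with the help of initial trace theory. Its non-explosion and
exponential moments come from a coupling with an auxiliary branching process, and the
duality relation is reached through several convergence theorems for truncated duals.
None of these steps is needed here.

We keep two insights of \cite{MW25}. A drift of the form \eqref{eq:rho} acts on test
functions by adding point masses. Moreover, the log-Laplace equation reduces a point mass
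of any size to total mass $O(t^{-1/2})$, which is integrable at $t=0$; the analogous fact
for particle systems drives \cite{BMS24}. The approximating drifts and the last step of
Lemma~\ref{lem:drift} also follow \cite[Section 7]{MW25} and \cite{BMS24}. What is new is
the weight \eqref{eq:weight}, which turns these insights into a contraction, and the
direct estimate \eqref{eq:uniform}, which replaces the convergence of duals.

The general devices behind these two steps are old. Exponential weights for Volterra
equations go back to Bielecki \cite{Bielecki56}. Bounding the distance between two
solutions by half of itself is the perturbation method for martingale problems
\cite{SV79,BP09}. Simplifying an equation on a short final time interval is a familiar
way to study one-point laws, see for example \cite{FP10}.

\subsection*{Organization of the Article}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:outline} states the basic
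identity for the Laplace functional and explains its use. Section~\ref{sec:pde} contains
the estimate for the log-Laplace equation, and the identity is proved in
Section~\ref{sec:laplace}. Uniqueness is proved in Section~\ref{sec:unique} and existence
in Section~\ref{sec:exist}. No result of \cite{MW25} is used. Besides textbook tools, we
quote only the classical facts stated at the beginning of Sections~\ref{sec:pde}
and~\ref{sec:exist}.

\subsection*{Convention for Constants}

The letter $C$ stands for a finite constant that may change from line to line. It never
depends on the approximation index $n$ or on the space-time point under consideration.

\section{Notation}\label{sec:notation}

For a continuous function $f$ on $\R$ and $\gamma\in\R$, put
$|f|_{(\gamma)}=\sup_x\ee^{\gamma|x|}|f(x)|$.
\begin{enumerate}
\item $\Ctem$ is the space of $f$ with $|f|_{(\gamma)}<\infty$ for all $\gamma<0$,
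topologized by these norms. The path space $\mcC(\R_+,\Ctem)$ carries the topology of
locally uniform convergence.
\item $\Crap$ is the space of $f$ with $|f|_{(\gamma)}<\infty$ for all $\gamma>0$.
\item A superscript $+$ restricts a space to its non-negative elements.
\item $\la f,g\ra=\int_\R fg\,dx$, and $\la\nu,1\ra$ is the total mass of a measure $\nu$.
The $L^m$ norm of a random variable is written $\|\cdot\|_m$.
\item $p_t(x)=(2\pi t)^{-1/2}\ee^{-x^2/(2t)}$ and $S_tf=p_t*f$.
\end{enumerate}
Since $\int p_t(y)\ee^{|\gamma y|}dy\le2\ee^{\gamma^2t/2}$, we have
\begin{equation}\label{eq:heat}
|S_tf|_{(\gamma)}\le 2\ee^{\gamma^2t/2}|f|_{(\gamma)},\qquad \gamma\in\R .
\end{equation}

\section{Proof Outline}\label{sec:outline}

We use the notion of solution from \cite{MW25}.

\begin{dfn}[Weak Solution]\label{def:sol}
Let $h$ be bounded and measurable. A weak solution of \eqref{eq:SPDE} is a continuous
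adapted $\Ctem^+$-valued process $X$, defined on a filtered probability space that
carries an $(\F_t)$-white noise $\dot W$, such that for each $t>0$ and $x\in\R$, almost
surely,
\begin{equation}\label{eq:mild}
X_t(x)=S_tX_0(x)+\int_0^t\!\int_\R p_{t-s}(x-y)\,Z(ds,dy),
\end{equation}
where $Z(ds,dy)=h(X_s(y))\,ds\,dy+\sqrt{X_s(y)}\,W(ds,dy)$.
\end{dfn}

Stochastic integrals are those of Walsh \cite{Walsh86}, localized by the stopping times
\begin{equation}\label{eq:tau}
\tau_k=\inf\{t\ge0:|X_t|_{(-1)}\ge k\},
\end{equation}
which increase to infinity. For $\phi\in\Crap^+$, let $V_t\phi$ solve the log-Laplace
equation
\begin{equation}\label{eq:PDE}
\partial_tv=\tfrac12\Delta v-\tfrac12v^2,\qquad v_0=\phi,
\end{equation}
and define its accumulated mass
\[
A_t(\phi)=\int_0^t\la V_s\phi,1\ra\,ds .
\]
Both halves of Theorem~\ref{thm:main} come from the following consequence of It\^o's
formula. The computation is standard and is also the starting point of
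\cite[Section 6.3]{MW25}.

\begin{proposition}\label{prop:laplace}
Let $X$ be a weak solution of \eqref{eq:SPDE} with any bounded measurable drift $h$. Let
$r,t\ge0$ and $\phi\in\Crap^+$, and let $G$ be bounded and $\F_r$-measurable. Then
\begin{equation}\label{eq:laplace}
\begin{split}
\E\big[G\ee^{-\la\phi,X_{r+t}\ra}\big]&=\E\big[G\ee^{-\la V_t\phi,X_r\ra}\big]\\
&\quad-\int_0^t\!\int_\R V_{t-s}\phi(x)\,
\E\big[G\ee^{-\la V_{t-s}\phi,X_{r+s}\ra}h(X_{r+s}(x))\big]\,dx\,ds .
\end{split}
\end{equation}
In particular, if $|h|\le H$, then
\begin{equation}\label{eq:short}
\big|\E\,\ee^{-\la\phi,X_{r+t}\ra}-\E\,\ee^{-\la V_t\phi,X_r\ra}\big|\le HA_t(\phi).
\end{equation}
\end{proposition}

Here is the idea of the proof of Theorem~\ref{thm:main}. By \eqref{eq:rho} and
\eqref{eq:laplace}, the functional $L_t(\phi)=\E\,\ee^{-\la\phi,X_t\ra}$ formally solves
the closed linear equation
\[
L_t(\phi)=L_0(V_t\phi)-\int_0^t\!\int_\R\int_{[0,\infty]}
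V_{t-s}\phi(x)\,L_s(V_{t-s}\phi+\lambda\delta_x)\,\rho(d\lambda)\,dx\,ds .
\]
The kernel has total variation up to $HA_t(\phi)$, which is unbounded in $\phi$. We
therefore measure the difference of two solutions against the weight
\begin{equation}\label{eq:weight}
\ee^{4HA_t(\phi)} .
\end{equation}
The time integral can then be computed exactly and gains a factor $1/(4H)$. A point mass
of any size increases $A_t$ by at most $15\sqrt t$, so for small $t$ it costs at most a
factor $2$. Integration against $\rho$ costs a factor $H$. The product of the three
factors is $1/2$, which gives uniqueness.

For existence, we apply \eqref{eq:short} to a point mass. It shows that the drift acting
during the last $\delta$ units of time changes $\E\,\ee^{-\lambda X_t(x)}$ by
$O(\sqrt\delta)$, uniformly in $\lambda\in[0,\infty]$. This uniformity lets us pass to
the limit in the discontinuous part of the drift.

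In the proofs, $\lambda\delta_x$ is replaced by the function
\begin{equation}\label{eq:spike}
g_x^{\lambda,\eps}=\lambda\,p_{2\eps}(\cdot-x)\in\Crap^+,\qquad
\lambda\in[0,\infty),\ \eps>0 .
\end{equation}
For every $f\in\Ctem$ we have $\la g_x^{\lambda,\eps},f\ra\to\lambda f(x)$ as
$\eps\downarrow0$. Thus \eqref{eq:PDE} is only ever solved with bounded continuous data.

\section{The Log-Laplace Equation}\label{sec:pde}

For bounded continuous $\phi\ge0$, the equation
\begin{equation}\label{eq:Vmild}
V_t\phi=S_t\phi-\frac12\int_0^tS_{t-s}\big((V_s\phi)^2\big)\,ds
\end{equation}
has a unique bounded non-negative solution, and $V_{t+s}=V_tV_s$; see
\cite[Section II.5]{Perkins02}. This solution is continuous on $\R_+\times\R$ and, by
parabolic regularity, solves \eqref{eq:PDE} classically for $t>0$.

Since $0\le V_t\phi\le S_t\phi$, the bound \eqref{eq:heat} shows that for
$\phi\in\Crap^+$ all norms $|V_t\phi|_{(\gamma)}$ are locally bounded in $t$. Also,
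$A_t(\phi)\le t\la\phi,1\ra$. The semigroup property gives
\begin{equation}\label{eq:additive}
A_s(V_{t-s}\phi)=A_t(\phi)-A_{t-s}(\phi),\qquad 0\le s\le t .
\end{equation}

We use the comparison principle in the following form. Let $v\ge0$ be bounded and
continuous on $\R_+\times\R$, and a classical supersolution of \eqref{eq:PDE} for $t>0$,
with $v_0\ge\phi$. Then $v\ge V\phi$. Indeed, the bounded function $d=v-V\phi$ satisfies
$\partial_td\ge\frac12\Delta d-\frac12(v+V\phi)d$ and $d_0\ge0$, so the linear maximum
principle applies.

In place of the very singular solution of \cite{BPT86}, we use an explicit function with
the same scaling:
\[
w_t(y)=\frac2t\,\ee^{-y^2/(4t)}=4\sqrt{\pi/t}\;p_{2t}(y).
\]

\begin{lemma}\label{lem:spike}
If $\lambda^2\eps\le1$, then for all $t\ge0$, $x\in\R$ and $\psi\in\Crap^+$,
\[
V_tg_x^{\lambda,\eps}\le w_{t+\eps}(\cdot-x)\qquad\text{and}\qquad
A_t(\psi+g_x^{\lambda,\eps})\le A_t(\psi)+15\sqrt t .
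\]
\end{lemma}

\begin{proof}
With $\xi=y^2/(4t)$ we have $\partial_tw=(\xi-1)w/t$, $\Delta w=(\xi-\frac12)w/t$ and
$\frac12w^2=\ee^{-\xi}w/t$. Hence
\[
\partial_tw-\tfrac12\Delta w+\tfrac12w^2
=\frac wt\Big(\frac\xi2+\ee^{-\xi}-\frac34\Big)\ge0,
\]
because the minimum of $\xi/2+\ee^{-\xi}$ is $(1+\log2)/2>3/4$. As
$\lambda\le\eps^{-1/2}$, we have $g_x^{\lambda,\eps}\le w_\eps(\cdot-x)$, and comparison
gives the first claim. A sum of two non-negative solutions is a supersolution, so
$V_s(\psi+g_x^{\lambda,\eps})\le V_s\psi+w_{s+\eps}(\cdot-x)$. The second claim follows
from $\int_0^t\la w_{s+\eps},1\ra\,ds\le8\sqrt{\pi t}\le15\sqrt t$.
\end{proof}

\section{The Laplace Functional}\label{sec:laplace}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
Put $u_s=V_{r+t-s}\phi$ for $0\le s\le r+t$. By \eqref{eq:Vmild} and the semigroup
property,
\begin{equation}\label{eq:backward}
u_q=S_{s-q}u_s-\frac12\int_q^sS_{\sigma-q}(u_\sigma^2)\,d\sigma,\qquad
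0\le q\le s\le r+t .
\end{equation}
Integrating \eqref{eq:mild} against $\psi\in\Crap$ gives
\[
\la\psi,X_s\ra=\la S_s\psi,X_0\ra+\int_0^s\!\int_\R S_{s-q}\psi(y)\,Z(dq,dy).
\]
Apply this at time $s$ with $\psi=u_s$, and at each time $\sigma\le s$ with
$\psi=\frac12u_\sigma^2$. Integrate the latter identity over $\sigma\in[0,s]$ and
subtract it from the former. By \eqref{eq:backward}, the process $Y_s=\la u_s,X_s\ra$
satisfies
\[
Y_s=Y_0+\frac12\int_0^s\la u_q^2,X_q\ra\,dq+\int_0^s\!\int_\R u_q(y)\,Z(dq,dy).
\]
The two interchanges of integrals are justified by the stochastic Fubini theorem
\cite[Theorem 2.6]{Walsh86} after stopping at $\tau_k$. Indeed, $X_q(y)\le k\ee^{|y|}$
for $q<\tau_k$, while the test functions decay faster than every exponential, uniformly
in time. Both sides of the last display are continuous in $s$, so it holds for all $s$
simultaneously.

The local martingale part of $Y$ has quadratic variation $\int_0^s\la u_q^2,X_q\ra\,dq$.
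In It\^o's formula for $\ee^{-Y}$ the terms containing $u^2$ therefore cancel, and
\[
\ee^{-Y_s}+\int_0^s\ee^{-Y_q}\la u_q,h(X_q)\ra\,dq,\qquad 0\le s\le r+t,
\]
is a local martingale. It is bounded by $1+\sup|h|\,A_{r+t}(\phi)$, so it is a
martingale. Multiplying its increment over $[r,r+t]$ by $G$ and taking expectations gives
\eqref{eq:laplace}. The choice $G=1$ gives \eqref{eq:short}.
\end{proof}

\section{Proof of Weak Uniqueness}\label{sec:unique}

Let $X^1,X^2$ be weak solutions with drift \eqref{eq:h} and filtrations
$(\F^1_t),(\F^2_t)$.

\begin{lemma}\label{lem:contraction}
Let $r\ge0$, and for $i=1,2$ let $G^i$ be $\F^i_r$-measurable with values in $[0,1]$.
For a bounded measurable function $F$ on $\Ctem^+$, put
\[
\mathcal D_t[F]=\E\big[G^1F(X^1_{r+t})\big]-\E\big[G^2F(X^2_{r+t})\big],
\]
and write $D_t(\phi)=\mathcal D_t[\ee^{-\la\phi,\cdot\ra}]$ for $\phi\in\Crap^+$. If
$D_0\equiv0$, then $D_t\equiv0$ for all $t\ge0$.
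\end{lemma}

\begin{proof}
Define $T>0$ by $\ee^{60H\sqrt T}=2$. It suffices to treat $t\le T$, since we can then
replace $r$ by $r+T$ and repeat. Set
\[
N=\sup\big\{\ee^{-4HA_t(\phi)}|D_t(\phi)|:\ t\le T,\ \phi\in\Crap^+\big\},
\]
and note that $N\le1$. Let $s\le T$, $\psi\in\Crap^+$, $x\in\R$ and $\lambda^2\eps\le1$.
By Lemma~\ref{lem:spike} and the choice of $T$,
\[
|D_s(\psi+g_x^{\lambda,\eps})|\le2N\ee^{4HA_s(\psi)} .
\]
Letting $\eps\downarrow0$ and using bounded convergence, we get
\[
\big|\mathcal D_s\big[f\mapsto\ee^{-\la\psi,f\ra}\ee^{-\lambda f(x)}\big]\big|
\le2N\ee^{4HA_s(\psi)}
\]
for all $\lambda<\infty$. Letting $\lambda\to\infty$ extends this to $\lambda=\infty$.
We integrate against $\rho$ and use \eqref{eq:rho}:
\begin{equation}\label{eq:driftdiff}
\big|\mathcal D_s\big[f\mapsto\ee^{-\la\psi,f\ra}h(f(x))\big]\big|
\le2HN\ee^{4HA_s(\psi)} .
\end{equation}
Now subtract the identities \eqref{eq:laplace} for $X^1$ and $X^2$. The first terms on
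the right cancel, because $D_0(V_t\phi)=0$. By \eqref{eq:driftdiff} with
$\psi=V_{t-s}\phi$ and by \eqref{eq:additive}, for $t\le T$,
\[
|D_t(\phi)|\le2HN\int_0^t\la V_{t-s}\phi,1\ra\,
\ee^{4H(A_t(\phi)-A_{t-s}(\phi))}\,ds=\frac N2\big(\ee^{4HA_t(\phi)}-1\big).
\]
Hence $N\le N/2$, and so $N=0$.
\end{proof}

\begin{proof}[Proof of Weak Uniqueness]
Suppose that $X^1_0$ and $X^2_0$ have the same law. For $0=t_0\le t_1\le\dots\le t_k$ and
$\phi_0,\dots,\phi_k\in\Crap^+$, put
$G_k^i=\exp\big(-\sum_{j=0}^k\la\phi_j,X^i_{t_j}\ra\big)$. We show by induction on $k$
that $\E[G^1_k]=\E[G^2_k]$ for all such times and functions. The case $k=0$ holds by
assumption. For the step from $k$ to $k+1$, apply Lemma~\ref{lem:contraction} with
$r=t_k$ and $G^i=G^i_k$. Its hypothesis $D_0(\phi)=0$ is the induction hypothesis with
$\phi_k+\phi$ in place of $\phi_k$. Its conclusion $D_{t_{k+1}-t_k}(\phi_{k+1})=0$ is the
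claim for $k+1$.

These Laplace transforms determine the joint law of the variables $\la\phi,X_t\ra$,
$\phi\in\Crap^+$, $t\ge0$, which generate the Borel $\sigma$-algebra of
$\mcC(\R_+,\Ctem^+)$.
\end{proof}

\section{Proof of Weak Existence}\label{sec:exist}

We quote three classical facts.
\begin{enumerate}
\item[(F1)] If the drift is bounded, continuous and non-negative at zero, then
\eqref{eq:SPDE} has a weak solution started from any $f\in\Ctem^+$
\cite[Theorem 1.1]{Shiga94}.

\item[(F2)] Let $h$ be bounded and measurable. A law on $\mcC(\R_+,\Ctem^+)$ is the law of
a weak solution if and only if, for each $\phi\in\mcC_c^\infty(\R)$, the processes
\begin{equation}\label{eq:MP}
\begin{split}
M_t(\phi)&=\la\phi,X_t-X_0\ra
-\int_0^t\big(\tfrac12\la\phi'',X_s\ra+\la\phi,h(X_s)\ra\big)\,ds,\\
Q_t(\phi)&=M_t(\phi)^2-\int_0^t\la\phi^2,X_s\ra\,ds
\end{split}
\end{equation}
are local martingales under it. This combines the equivalence of the mild and weak
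formulations \cite[Theorem 2.1]{Shiga94} with the construction of the noise on an
enlarged space \cite[proof of Lemma 2.4]{KS88}. Both arguments localize by
\eqref{eq:tau}, so $X_0$ may be random and need not be integrable.

\item[(F3)] Let $k_{t,x}(s,y)=p_{t-s}(x-y)\one_{s<t}$. Then
$\int_0^\infty\!\int_\R(k_{t,x}-k_{t',x'})^2\,dy\,ds\le C(|t-t'|^{1/2}+|x-x'|)$
\cite[Lemma 6.2]{Shiga94}.
\end{enumerate}

For $\lambda\in[0,\infty]$, let
\[
h^\lambda(z)=h_1(z)+b_1+(b_0-b_1)\ee^{-\lambda z}.
\]
Then $|h^\lambda|\le H$, $h^\lambda(0)=h(0)\ge0$ and $h^\infty=h$, and $h^\lambda$ is
continuous for $\lambda<\infty$. Existence will follow from the next statement. We allow
$\lambda_n=\infty$ and varying initial values in order to obtain measurable dependence
on the initial value as well.

\begin{proposition}\label{prop:limit}
Let $f_n\to f$ in $\Ctem^+$, and let $\lambda_n\in[0,\infty]$ tend to infinity. Let $X^n$
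be a weak solution with drift $h^{\lambda_n}$ and $X^n_0=f_n$. Then $(X^n)$ is tight in
$\mcC(\R_+,\Ctem^+)$, and every limit law is the law of a weak solution with drift $h$
started from $f$.
\end{proposition}

\subsection{Tightness}

The following estimates are routine; compare \cite[Section 6]{Shiga94}.

\begin{lemma}\label{lem:tight}
The sequence $(X^n)$ is tight. For all $T,\gamma>0$ and $m\ge1$,
\begin{equation}\label{eq:moments}
\|X^n_t(x)\|_m\le C\ee^{\gamma|x|},\qquad n\ge1,\ t\le T,\ x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:short} with $r=0$ and $\phi=\eps p_\eps(\cdot-x)$, together with
$V_t\phi\le S_t\phi$ and $A_t(\phi)\le t\eps$,
\[
\E\big[\eps^{-1}\big(1-\ee^{-\eps S_\eps X^n_t(x)}\big)\big]\le S_{t+\eps}f_n(x)+Ht .
\]
Fatou's lemma and \eqref{eq:heat} give \eqref{eq:moments} for $m=1$.

Suppose that \eqref{eq:moments} holds for some $m$. For a deterministic kernel $k$, put
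$[k]_\gamma=\int_0^T\!\int_\R k(s,y)^2\ee^{\gamma|y|}\,dy\,ds$, and let $Z^n$ be
associated with $X^n$ as in \eqref{eq:mild}. The Cauchy--Schwarz inequality for the
drift, and the Burkholder--Davis--Gundy and Minkowski inequalities for the noise, yield
\begin{equation}\label{eq:BDG}
\Big\|\int_0^T\!\int_\R k\,dZ^n\Big\|_{2m}^2\le C[k]_\gamma .
\end{equation}
Since $p_s^2\le s^{-1/2}p_s$, we have $[k_{t,x}]_\gamma\le C\ee^{\gamma|x|}$ by
\eqref{eq:heat}. So \eqref{eq:mild} and \eqref{eq:BDG} give \eqref{eq:moments} for $2m$.
By induction, \eqref{eq:moments} and \eqref{eq:BDG} hold for all $m$.

Let $U^n_t=X^n_t-S_tf_n$. Apply \eqref{eq:BDG} to $k=k_{t,x}-k_{t',x'}$, where
$t,t'\le T$ and $|x-x'|\le1$. Using $[k]_\gamma^2\le[k]_0[k]_{2\gamma}$ and (F3), we get
\[
\|U^n_t(x)-U^n_{t'}(x')\|_{2m}\le C\ee^{\gamma|x|}\big(|t-t'|+|x-x'|\big)^{1/8}.
\]
Let $R^n_j$ be the H\"older norm of order $1/10$ of $U^n$ on $[0,T]\times[j,j+1]$. As
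$U^n_0=0$, Kolmogorov's criterion with $m$ large gives $\E[R^n_j]\le C\ee^{\gamma|j|}$.
Thus $\sup_n\E\sum_{j\in\mathbb Z}\ee^{-2\gamma|j|}R^n_j<\infty$ for all $T,\gamma>0$,
and $(U^n)$ is tight in $\mcC(\R_+,\Ctem)$ by the Arzel\`a--Ascoli theorem. Finally,
$S_\cdot f_n\to S_\cdot f$ in this space by \eqref{eq:heat}, and $\Ctem^+$ is closed in
$\Ctem$.
\end{proof}

\subsection{Convergence of the Drift}

Pass to a subsequence that converges in law. By Skorohod's representation theorem we may
assume that $X^n\to X$ almost surely in $\mcC(\R_+,\Ctem^+)$. The bounds
\eqref{eq:short} and \eqref{eq:moments} depend only on the law of $X^n$, so they remain
valid.

\begin{lemma}\label{lem:drift}
For all $t>0$ and $x\in\R$ we have $h^{\lambda_n}(X^n_t(x))\to h(X_t(x))$ in $L^2$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,t)$ and let $\phi=g_x^{\lambda,\eps}$ with $\lambda^2\eps\le1$ and
$\eps\le\delta$. By \eqref{eq:short} and Lemma~\ref{lem:spike},
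\[
\big|\E\,\ee^{-\la\phi,X^n_t\ra}-\E\,\ee^{-\la V_\delta\phi,X^n_{t-\delta}\ra}\big|
\le15H\sqrt\delta .
\]
Letting $n\to\infty$ shows that $X$ satisfies the same bound. Lemma~\ref{lem:spike} also
gives $V_\delta\phi\le w_{\delta+\eps}(\cdot-x)\le2w_{2\delta}(\cdot-x)$. Therefore
\[
\big|\E\,\ee^{-\la\phi,X^n_t\ra}-\E\,\ee^{-\la\phi,X_t\ra}\big|
\le30H\sqrt\delta
+\E\big[1\wedge\la2w_{2\delta}(\cdot-x),|X^n_{t-\delta}-X_{t-\delta}|\ra\big].
\]
The right-hand side does not depend on $\lambda$ or $\eps$, and its last term tends to
zero as $n\to\infty$. Let $\eps\downarrow0$ and take the supremum over $\lambda$; the
value $\lambda=\infty$ is included by bounded convergence. Letting $n\to\infty$ and then
$\delta\downarrow0$, we obtain
\begin{equation}\label{eq:uniform}
\lim_{n\to\infty}\ \sup_{\lambda\in[0,\infty]}
\big|\E\,\ee^{-\lambda X^n_t(x)}-\E\,\ee^{-\lambda X_t(x)}\big|=0 .
\end{equation}

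Put $a_n=\ee^{-\lambda_nX^n_t(x)}$ and $a=\one_{X_t(x)=0}$. Since
$\E\,\ee^{-\lambda_nX_t(x)}\to\E[a]$, \eqref{eq:uniform} gives $\E[a_n]\to\E[a]$.
Moreover, $a_n\to0$ on $\{X_t(x)>0\}$ and $a_n\le a$ on $\{X_t(x)=0\}$, so
$(a_n-a)^+\to0$ almost surely. Hence
\[
\E|a_n-a|=2\,\E[(a_n-a)^+]-\E[a_n-a]\to0 .
\]
The lemma follows because $h_1$ is continuous and all the variables involved are bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Tightness was shown in Lemma~\ref{lem:tight}, and clearly $X_0=f$. Let $M^n(\phi)$ and
$Q^n(\phi)$ be the processes \eqref{eq:MP} for $X^n$ and $h^{\lambda_n}$. By (F2) and
\eqref{eq:moments}, they are martingales in the natural filtration of $X^n$. By
\eqref{eq:moments} with $m=4$, we have $X^n_s(x)\to X_s(x)$ in $L^2$, with norms bounded
locally uniformly in $(s,x)$. Together with Lemma~\ref{lem:drift} and dominated
convergence, this gives $M^n_t(\phi)\to M_t(\phi)$ in $L^2$ and
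$Q^n_t(\phi)\to Q_t(\phi)$ in $L^1$. Testing increments against bounded continuous
functions of the past shows that $M(\phi)$ and $Q(\phi)$ are martingales in the natural
filtration of $X$. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Weak Existence]
Let $f\in\Ctem^+$. By (F1), Proposition~\ref{prop:limit} applies with $\lambda_n=n$ and
$f_n=f$, and it yields a weak solution with drift $h$ started from $f$. Its law $P_f$ is
unique by Section~\ref{sec:unique}. Proposition~\ref{prop:limit} with $\lambda_n=\infty$
then shows that $f\mapsto P_f$ is weakly continuous. We may thus define
$P=\int P_f\,\eta(df)$, and under $P$ we have $X_0\sim\eta$.

When stopped at $\tau_k$, the processes \eqref{eq:MP} are bounded on bounded time
intervals, uniformly in $f$. They are martingales under every $P_f$, and hence under $P$.
By (F2), $P$ is the law of a weak solution. This completes the proof of
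Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT00}
S.~Athreya and R.~Tribe.
Uniqueness for a class of one-dimensional stochastic PDEs using moment duality.
\emph{Ann. Probab.} 28 (2000), 1711--1734.

\bibitem{BMS24}
C.~Barnes, L.~Mytnik and Z.~Sun.
Wright--Fisher stochastic heat equations with irregular drifts.
arXiv:2402.11160, 2024.

\bibitem{BP09}
R.~F. Bass and E.~Perkins.
A new technique for proving uniqueness for martingale problems.
\emph{Ast\'erisque} 327 (2009), 47--53.

\bibitem{Bielecki56}
A.~Bielecki.
Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des
\'equations diff\'erentielles ordinaires.
\emph{Bull. Acad. Polon. Sci. Cl. III} 4 (1956), 261--264.

\bibitem{BPT86}
H.~Brezis, L.~A. Peletier and D.~Terman.
A very singular solution of the heat equation with absorption.
\emph{Arch. Rational Mech. Anal.} 95 (1986), 185--209.

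\bibitem{FP10}
N.~Fournier and J.~Printems.
Absolute continuity for some one-dimensional processes.
\emph{Bernoulli} 16 (2010), 343--360.

\bibitem{KS88}
N.~Konno and T.~Shiga.
Stochastic partial differential equations for some measure-valued diffusions.
\emph{Probab. Theory Related Fields} 79 (1988), 201--225.

\bibitem{KT26}
J.~Koskela and O.~Tough.
Well-posedness for Wright--Fisher SPDEs with measurable drift.
arXiv:2609.23518, 2026.

\bibitem{MMR21}
C.~Mueller, L.~Mytnik and L.~Ryzhik.
The speed of a random front for stochastic reaction-diffusion equations with strong noise.
\emph{Comm. Math. Phys.} 384 (2021), 699--732.

\bibitem{MW25}
L.~Mytnik and J.~Weinberger.
Weak existence and uniqueness for super-Brownian motion with irregular drift.
arXiv:2509.10984, 2025.

\bibitem{MW26}
L.~Mytnik and J.~Weinberger.
Compact support property of super-Brownian motion with irregular drift.
arXiv:2608.15616, 2026.

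\bibitem{Perkins02}
E.~Perkins.
Dawson--Watanabe superprocesses and measure-valued diffusions.
In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)},
Lecture Notes in Math. 1781, Springer, 2002.

\bibitem{Shiga88}
T.~Shiga.
Stepping stone models in population genetics and population dynamics.
In \emph{Stochastic Processes in Physics and Engineering}, Reidel, 1988, 345--355.

\bibitem{Shiga94}
T.~Shiga.
Two contrasting properties of solutions for one-dimensional stochastic partial
differential equations.
\emph{Canad. J. Math.} 46 (1994), 415--437.

\bibitem{SV79}
D.~W. Stroock and S.~R.~S. Varadhan.
\emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Walsh86}
J.~B. Walsh.
An introduction to stochastic partial differential equations.
In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV--1984},
Lecture Notes in Math. 1180, Springer, 1986, 265--439.

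\end{thebibliography}

\end{document}
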